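\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\setlist[enumerate]{label=\upshape(\textit{\roman*})}

\newcommand{\RR}{\mathbb R}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\cP}{\mathcal P}
\newcommand{\cC}{\mathcal C}
\newcommand{\cN}{\mathcal N}
\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}
\newcommand{\bN}{\overline{\mathcal N}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\itm}[1]{\textup{(\textit{#1})}}
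\DeclareMathOperator{\drop}{drop}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\aff}{aff}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\lin}{span}
\DeclareMathOperator*{\Res}{Res}

\begin{document}

\title{Flag measures, products and adjoint degrees of polytopes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{52B45, 52B11, 52B12}
\keywords{Canonical forms, adjoint polynomials, degree drop, valuations, dissections}

\begin{abstract}
The degree drop of a $d$-polytope $P$ is the amount by which the degree of its adjoint polynomial falls short of the generic value. Baumbach, Freyer, Weigert and Winter showed that the polytopes of drop $d-1$ are the zonotopes, settled the dimensions $d\le3$, and asked for a characterization in general. We give one for every dimension and every value of the drop. The drop is at least $s$ if and only if certain signed sums of vertices, one for each flag, have vanishing moments up to degree $s$. Equivalently, the powers $h_P^0,\dots,h_P^s$ of the support function are reproduced by a single integer combination of proper faces. A rational polytope has drop at least $s$ if and only if it is a signed sum of products of $s+1$ polytopes. In this last statement rationality can be omitted for $s\in\{0,1,d-1\}$, and for no $s$ in between.
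\end{abstract}

\maketitle

\section{Introduction}

Let $P\subset\RR^d$ be a convex $d$-polytope with $m$ facets. The volume of its polar depends rationally on the center of polarization $x$:
\[
\Omega(P;x):=d!\vol(P-x)^\circ=\frac{\adj_P(x)}{\prod_F L_F(x)},
\]
where the affine functions $L_F$ define the facets. This is the \emph{canonical form} of Arkani-Hamed, Bai and Lam \cite{ABL}, and $\adj_P$ is the \emph{adjoint polynomial} of Wachspress and Warren \cite{Wac,War}. The adjoint has degree at most $m-d-1$, and the difference
\[
\drop(P):=m-d-1-\deg\adj_P=-d-1-\deg\Omega(P)
\]
is the \emph{degree drop} introduced by Baumbach, Freyer, Weigert and Winter \cite{BFWW}. It also governs the degree of the Wachspress coordinates, which is $\drop(P)+1$; see \cite{BW}, where the polytopes with constant adjoint are classified.

It is proved in \cite{BFWW} that $0\le\drop(P)\le d-1$, and that the upper bound is attained exactly by the zonotopes. For $d\le3$ every value of the drop is described there geometrically. The central question of that paper \cite[Question 3.3]{BFWW} asks for such a description for all dimensions and all values. The purpose of this article is to answer it. The simplest example already shows what the answer looks like.

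\begin{example}\label{ex:box}
A parallelepiped $P=[0,a_1]+\dots+[0,a_d]$ has drop $d-1$. Consider the elementary identity
\[
\sum_{S\subseteq\{1,\dots,d\}}(-1)^{|S|}\Big(\sum_{i\in S}y_i\Big)^k=0\qquad\text{for }0\le k\le d-1.
\]
With $y_i=\ip{a_i}{u}$, it says that the vertices of $P$, taken with alternating signs, have vanishing moments up to degree $d-1$. With $y_i=\max\{0,\ip{a_i}{u}\}$, it writes the $k$-th power of the support function $h_P$ as a signed sum of powers $h_F^k$ of proper faces, with signs that do not depend on $k$. Finally, $P$ is a product of $d$ factors, and a product of $s+1$ factors always has drop at least $s$.
\end{example}

Each of these three observations turns into a characterization of the drop. There are two difficulties on the way.
\begin{enumerate}
\item The leading terms of $\Omega(P)$ at infinity collect contributions from all parts of $P$. One has to understand how they can cancel.
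\item For $d\ge4$ the drop is not a translation scissors invariant \cite[Remark 4.10]{BFWW}. The classical theory of products (``cylinders'') and Hadwiger invariants \cite{Had,JT,Sah,McM} works modulo translations, so it cannot detect the drop.
\end{enumerate}

For \itm{i} we separate the contributions by flags. Each orthonormal basis $U$ selects at most $2^d$ vertices of $P$ with signs, which form a measure $\mu_U(P)$. For every $d$-polytope and every $s\ge0$ we prove (Theorem~\ref{thm:main})
\begin{align*}
\drop(P)\ge s
&\iff \text{every $\mu_U(P)$ has vanishing moments up to degree $s$}\\
&\iff h_P^k=\sum_{F\subsetneq P}n_Fh_F^k\ \text{ for $k=0,\dots,s$ and suitable $n_F\in\ZZ$}.
\end{align*}
In particular, $P$ has positive drop exactly if it is a signed Minkowski sum of lower-dimensional polytopes.

For \itm{ii} we determine which polytopes are signed sums of products when no piece may be moved. For rational polytopes the outcome is (Theorem~\ref{thm:rational})
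\[
\drop(P)\ge s\iff P\text{ is a signed sum of products of $s+1$ polytopes}.
\]
The zonotope theorem of \cite{BFWW} corresponds to $s=d-1$, since zonotopes can be tiled by parallelepipeds. One would like to have the equivalence for all real polytopes. It holds for $s\in\{0,1,d-1\}$, but we disprove it for every pair $(d,s)$ with $2\le s\le d-2$ (Theorem~\ref{thm:counter}). We do not know whether the signs can be avoided for rational polytopes (Question~\ref{q:signs}).

\subsection{Overview of the paper}

Section~\ref{sec:canonical} lists the results of \cite{BFWW} that we use and relates the drop to powers of the support function.

In Section~\ref{sec:flags} we introduce the \emph{flag measures} and prove the characterization that is valid for all polytopes. Section~\ref{sec:minkowski} draws the consequences for Minkowski sums.

Section~\ref{sec:products} treats \emph{signed sums of products}. These too are characterized by moments of flag measures, but with additive functions in the place of linear ones (Theorem~\ref{thm:products}). In Section~\ref{sec:irrational} we exploit this difference to construct the counterexamples.

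Two elementary computations are deferred to Appendices~\ref{app:residue} and~\ref{app:sum}.

\section{The canonical form and the support function}\label{sec:canonical}

Polytopes are convex and, like their faces, non-empty. We write $h_Q(u):=\max_{x\in Q}\ip xu$, and $Q^u$ for the face on which this maximum is attained. The \emph{direction} of $Q$ is the linear subspace parallel to $\aff(Q)$. We set $\Omega(Q)=0$ if $Q$ has empty interior. However, the canonical form of a facet and the drop of a face are taken in its affine hull. The canonical form of a point, in its affine hull, is~$1$.

\begin{theorem}[{\cite{BFWW}}]\label{thm:known}
Let $P$ be a $d$-polytope, $d\ge1$.
\begin{enumerate}
\item If $F$ is a facet with outer unit normal $u$, and $L_F(x)=h_P(u)-\ip ux$, then $L_F\,\Omega(P)$ restricts on $\aff(F)$ to $\Omega(F)$.
\item If $P$ is dissected into $d$-polytopes $P_i$, then $\drop(P)\ge\min_i\drop(P_i)$.
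\item The drop is affinely invariant, and $\drop(P\times Q)=\drop(P)+\drop(Q)+1$ whenever $\dim Q\ge1$.
\item A face $F$ of positive dimension has $\drop(F)\ge\drop(P)-(d-\dim F)$.
\item $\drop(P)\le d-1$, with equality exactly for zonotopes.
\item There is a Minkowski additive valuation $\Omega_0$ that vanishes on polytopes with empty interior, and that vanishes on $P$ if and only if $\drop(P)>0$.
\end{enumerate}
\end{theorem}

These are equation (2.6), Lemma 3.2, Theorems 3.5 and 4.5, Observation 4.3 and Corollary 5.2 of \cite{BFWW}.

We also need the exponential valuation \cite[Chapter 8]{Bar}. It assigns to each polyhedral cone $C\subseteq\RR^d$ a rational function $R_C$, homogeneous of degree $-d$, which depends linearly on the indicator function of $C$. For pointed $C$ we have $R_C(x)=\int_Ce^{\ip xu}\,du$ wherever the integral converges. If $C$ contains a line or has empty interior, then $R_C=0$. The integral formula for $\Omega$ in the next proof is standard, cf.\ \cite{GLX}.

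\begin{lemma}\label{lem:support}
Let $P$ be a $d$-polytope, let $Q_1,\dots,Q_r\subset\RR^d$ be polytopes with empty interior, and let $n_i\in\ZZ$. If $h_P^k=\sum_in_ih_{Q_i}^k$ for $k=0,\dots,s$, then $\drop(P)\ge s$.
\end{lemma}

\begin{proof}
Choose a complete fan that refines the normal fans of all these polytopes, and let $C$ run over its maximal cones. Let $Q$ be one of the polytopes, and let $v_C$ be its vertex with $h_Q=\ip{v_C}{\cdot}$ on $C$. Then
\[
\Omega(Q;x)=\sum_CR_C(x-v_C).
\]
For $Q=P$ this follows from $d!\vol(P-x)^\circ=\int e^{\ip xu-h_P(u)}du$. For $Q=Q_i$ both sides vanish, because the normal cone at each vertex contains a line. For generic $x$ and large $\lambda$, Taylor expansion gives
\[
\Omega(Q;\lambda x)=\sum_{k\ge0}\frac{(-1)^k}{k!}\,\lambda^{-d-k}\sum_C\ip{v_C}{\nabla}^kR_C(x).
\]
The operator $\ip{v_C}{\nabla}^k$ arises from the polynomial $h_Q^k|_C$ by substituting $\nabla$ for $u$. So the coefficient of $\lambda^{-d-k}$ depends linearly on the function $h_Q^k$. It vanishes for each $Q_i$, and hence for $P$ if $k\le s$. Thus $\deg\Omega(P)\le-d-s-1$.
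\end{proof}

\section{Flag measures}\label{sec:flags}

A \emph{frame} of a linear subspace is an ordered orthonormal basis $U=(u_1,\dots,u_r)$ of it. For $\eps\in\{\pm1\}^r$ put $\sgn(\eps):=\eps_1\cdots\eps_r$ and
\[
Q^{\eps U}:=(\cdots(Q^{\eps_1u_1})^{\eps_2u_2}\cdots)^{\eps_ru_r}.
\]
If the direction of $Q$ lies in the span of $U$, then these faces are vertices, and we define the \emph{flag measure}
\[
\mu_U(Q):=\sum_{\eps}\sgn(\eps)\,\delta_{Q^{\eps U}}.
\]
We write $\ip{\mu}{q}$ for the integral of a function $q$ against $\mu$. Unless stated otherwise, frames are frames of $\RR^d$. In that case
\begin{equation}\label{eq:gradient}
Q^{\eps U}=\nabla h_Q(\eps_1u_1+\tau\eps_2u_2+\dots+\tau^{d-1}\eps_du_d)\qquad\text{for small }\tau>0.
\end{equation}
These measures are the zero-dimensional analogues of Hadwiger's invariants. They appear in the work of Lev and Liu \cite{LL}, and their point masses are the flag valuations of Khovanskii, Kiritchenko and Timorin \cite{KKT1,KKT2}.

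\subsection{Faces of signed sums}

For an affine subspace $A$, let $\cP(A)$ be the group of integer combinations of indicator functions of polytopes in $A$, where functions that agree almost everywhere on $A$ are identified. Let $[Q]$ be the class of $Q$. If $H\subset A$ is a hyperplane with unit normal $u$, then $f\in\cP(A)$ has a jump
\[
y\longmapsto\lim_{\tau\downarrow0}\big(f(y-\tau u)-f(y+\tau u)\big)
\]
in $\cP(H)$. We call it a \emph{facet} of $f$. For every polytope $Q\subset A$, the jump of $[Q]$ is $[Q^u\cap H]-[Q^{-u}\cap H]$.

Now let $W\subset\RR^d$ be a linear subspace, let $U=(u_1,\dots,u_r)$ be a frame of $W^\perp$, and let $y\in W^\perp$. Taking successive jumps along the hyperplanes through $y$ with normals $u_1,\dots,u_r$ gives a homomorphism $\partial_{U,y}\colon\cP(\RR^d)\to\cP(y+W)$ with
\begin{equation}\label{eq:faces}
\partial_{U,y}[Q]=\sum_{\eps\,:\,Q^{\eps U}\subset y+W}\sgn(\eps)\,[Q^{\eps U}].
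\end{equation}
We call $\partial_{U,y}f$ a \emph{face of $f$ in direction $W$}, and we identify $y+W$ with $W$ by translation. For $W=0$, formula \eqref{eq:faces} is the mass of $\mu_U(Q)$ at $y$.

\begin{lemma}\label{lem:flag}
\leavevmode
\begin{enumerate}
\item $\mu_U$ extends to a homomorphism on $\cP(\RR^d)$. In particular, it vanishes on polytopes with empty interior.
\item If $f\in\cP(\RR^d)$ has $\mu_U(f)=0$ for all $U$, then $f=0$.
\item For each polytope $Q$, only finitely many $\mu_U(Q)$ are non-zero.
\item If $Q_1+\dots+Q_r$ has empty interior, then for every real function $g$
\[
\sum_\eps\sgn(\eps)\,g(Q_1^{\eps U},\dots,Q_r^{\eps U})=0.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Part \itm{i} is the case $W=0$ of \eqref{eq:faces}. For \itm{ii}, the flag measures of a facet of $f$ are restrictions of flag measures of $f$. By induction on $d$ all facets of $f$ vanish. So $f$ is constant almost everywhere, and it has bounded support.

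If $\mu_U(Q)\ne0$, then there is a complete flag of faces whose member of codimension $i$ is orthogonal to $u_1,\dots,u_i$. This flag determines $U$ up to signs, which gives \itm{iii}.

For \itm{iv} put $Q:=\sum_iQ_i$. The vertex $Q^{\eps U}=\sum_iQ_i^{\eps U}$ determines its summands. So the sum is the integral of some function against $\mu_U(Q)=0$.
\end{proof}

\subsection{A characterization of the degree drop}

\begin{theorem}\label{thm:main}
For a $d$-polytope $P\subset\RR^d$, $d\ge1$, and $s\ge0$ the following are equivalent:
\begin{enumerate}
\item $\drop(P)\ge s$.
\item $\ip{\mu_U(P)}{q}=0$ for all frames $U$ and all polynomials $q$ of degree at most $s$.
\item There are integers $n_F$, indexed by the proper faces $F$ of $P$, such that
\[
h_P^k=\sum_Fn_Fh_F^k\qquad\text{for }k=0,\dots,s.
\]
\end{enumerate}
\end{theorem}

Equivalently,
\[
\drop(P)=\min\big\{\deg q\;\big|\;\ip{\mu_U(P)}{q}\ne0\text{ for some frame }U\big\}-1,
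\]
and only frames that come from flags of faces need to be checked. For a polygon and $s=1$, condition \itm{ii} says that each edge has a parallel edge of the same length.

The first step of the proof uses iterated residues, as in Brion and Vergne \cite{BV}. The second subtracts faces one dimension at a time. For piecewise linear functions, which is the case $s=1$, such a procedure was used by Koutschan, Ponomarchuk and Schicho \cite{KPS}. It is also related to the action of Eulerian idempotents on the polytope algebra studied by Bastidas \cite{Bas}.

\begin{proof}
\itm{i}$\Rightarrow$\itm{ii}. Use the coordinates $x_i:=\ip{u_i}x$, and let $\rho_i:=-\sum_{c\in\RR}\Res_{x_i=c}$ be minus the sum of the residues along the hyperplanes orthogonal to $u_i$. By Theorem~\ref{thm:known}~\itm{i},
\[
\rho_1\big(q\,\Omega(P)\big)=q\,\Omega(P^{u_1})-q\,\Omega(P^{-u_1}).
\]
Here each term on the right is a function of $x_2,\dots,x_d$ on the respective supporting hyperplane, and is zero unless the face is a facet. Iterating this gives
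\[
\rho_d\cdots\rho_1\big(q\,\Omega(P)\big)=\ip{\mu_U(P)}q.
\]
Each $\rho_i$ raises the degree by at most one (Lemma~\ref{lem:residue}). So this constant has degree at most $s+(-d-1-s)+d<0$, which means that it is zero.

\itm{ii}$\Rightarrow$\itm{iii}. Write $\mu\equiv\nu$ if the two measures agree on all polynomials of degree at most $s$. Let $\mathcal W_j$ be the finite set of $j$-dimensional subspaces spanned by edge directions of $P$. Call $u\in W^\perp$ \emph{generic for $W$} if it is orthogonal to no edge direction outside $W$. For such $u$ and each face $F$ of $P$, the direction of $F^u$ lies in $W$.

For a formal integer combination $X=\sum m_FF$ of faces of $P$ put $X^u:=\sum m_FF^u$. Call $X$ \emph{$j$-null} if $\mu_U(X^u)\equiv0$ for all $W\in\mathcal W_j$, all $u$ generic for $W$, and all frames $U$ of $W$. By assumption $P$ is $d$-null.

Suppose that $X$ is $(j+1)$-null, and let $U$ be a frame of $W\in\mathcal W_j$. We claim that, up to $\equiv$, the measure $\mu_U(X^u)$ is the same for all $u$ that are generic for $W$. These $u$ form the chambers of a hyperplane arrangement in $W^\perp$, and $X^u$ is constant on each chamber. Two adjacent chambers share a wall that spans $(W')^\perp$ for some $W'\in\mathcal W_{j+1}$ containing $W$. A relative interior point $u_0$ of the wall is generic for $W'$. Let $n$ be a unit vector in $W'\cap W^\perp$. For small $\tau>0$ we have $X^{u_0\pm\tau n}=(X^{u_0})^{\pm n}$, and therefore
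\[
\mu_U(X^{u_0+\tau n})-\mu_U(X^{u_0-\tau n})=\mu_{(n,U)}(X^{u_0})\equiv0.
\]
This proves the claim.

Choose a generic $u_W$ for each $W\in\mathcal W_j$, and set
\[
X':=X-\sum_{W\in\mathcal W_j}X^{u_W}.
\]
Let $u$ be generic for $W\in\mathcal W_j$, and let $U$ be a frame of $W$. Then $(X^{u_W})^u=X^{u_W}$. For any other $W''\in\mathcal W_j$, the faces in $(X^{u_{W''}})^u$ have directions in $W\cap W''\subsetneq W$, so $\mu_U$ vanishes on them. Hence $\mu_U((X')^u)=\mu_U(X^u)-\mu_U(X^{u_W})\equiv0$. That is, $X'$ is $j$-null, and it differs from $X$ only in faces of dimension at most $j$.

Running through $j=d-1,\dots,0$ we arrive at a $0$-null combination $P-\sum n_FF$, where the $F$ are proper faces. Being $0$-null means that $q(P^u)=\sum n_F\,q(F^u)$ for generic $u\in\RR^d$ and $\deg q\le s$. With $q=\ip\cdot u^k$ we obtain \itm{iii} at generic $u$, and everywhere by continuity.

\itm{iii}$\Rightarrow$\itm{i}. This is Lemma~\ref{lem:support}.
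\end{proof}

\section{Minkowski sums}\label{sec:minkowski}

We say that $P$ is a \emph{signed Minkowski sum} of polytopes $Q_i$ if $h_P$ is the sum of a linear function and an integer combination of the $h_{Q_i}$. A face of $P$, possibly $P$ itself, is \emph{essential} if it has positive dimension and drop zero. If a face of positive dimension is not essential, then Theorem~\ref{thm:main} with $s=1$ writes it as a signed Minkowski sum of smaller faces. By induction,
\begin{equation}\label{eq:essential}
\text{every polytope is a signed Minkowski sum of its essential faces.}
\end{equation}

A \emph{$k$-fold product} is a Minkowski sum $A_1+\dots+A_k$ of polytopes of positive dimension whose dimensions add up to the dimension of the sum. Thus it is an affine image of $A_1\times\dots\times A_k$.

\begin{corollary}\label{cor:positive}
For a $d$-polytope $P$, $d\ge2$, the following are equivalent:
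\begin{enumerate}
\item $\drop(P)>0$.
\item $P$ is a signed Minkowski sum of polytopes of dimension less than $d$.
\item For some zonotope $Z$, the sum $P+Z$ can be dissected into $2$-fold products.
\end{enumerate}
\end{corollary}

The implication \itm{ii}$\Rightarrow$\itm{i} is immediate from \cite[Corollary 5.2]{BFWW}, and a flag criterion for \itm{ii} is contained in \cite{KPS}. The new point is that the canonical form detects nothing else.

\begin{proof}
\itm{i}$\Rightarrow$\itm{ii} follows from \eqref{eq:essential}.

Assume \itm{ii}. Every polytope is a Minkowski summand of a zonotope with the same direction: take long segments parallel to its edges. Adding such a zonotope for each negative term, we find a $Z$ for which $P+Z$ is an ordinary Minkowski sum of polytopes of dimension less than $d$. Take a fine mixed subdivision of this sum \cite{HS}. Each $d$-dimensional cell is a sum of polytopes, one inside each summand, whose dimensions add up to $d$. At least two of these dimensions are positive, which gives \itm{iii}.

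Assume \itm{iii}. By Theorem~\ref{thm:known}~\itm{ii} and \itm{iii} we have $\drop(P+Z)>0$. Since $Z$ is a sum of segments, Theorem~\ref{thm:known}~\itm{vi} gives $\Omega_0(P)=\Omega_0(P+Z)=0$.
\end{proof}

\begin{corollary}\label{cor:dimension}
A $d$-polytope of drop at least $s$ is a signed Minkowski sum of faces of dimension at most $d-s$. In particular, if $\drop(P)\ge d-2$, then $P+(-P)$ is a zonotope.
\end{corollary}

\begin{proof}
Essential faces have dimension at most $d-s$ by Theorem~\ref{thm:known}~\itm{iv}. If $\dim F\le2$, then $F+(-F)$ is a zonotope. So for $s=d-2$ the support function of $P+(-P)$ has the form $\sum_ic_i|\ip{a_i}u|$ with pairwise non-parallel $a_i$. Convexity across $a_i^\perp$ forces $c_i\ge0$.
\end{proof}

For $s=d-1$ the same argument shows again that polytopes of maximal drop are zonotopes. The second statement was known for $d=3$ \cite[Theorem 6.4]{BFWW}. The essential faces also give a lower bound.

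\begin{corollary}\label{cor:span}
If $\RR^d$ is not spanned by the directions of any $s$ or fewer essential faces of $P$, then $\drop(P)\ge s$.
\end{corollary}

\begin{proof}
By \eqref{eq:essential} and \eqref{eq:gradient} we have $P^{\eps U}=t+\sum n_FF^{\eps U}$, where the $F$ are essential and $t$ does not depend on $\eps$. A polynomial of degree at most $s$ in this vector expands into terms that involve at most $s$ faces each. Apply Lemma~\ref{lem:flag}~\itm{iv} and Theorem~\ref{thm:main}.
\end{proof}

The converse fails in dimension four, see Remark~\ref{rem:span}.

\section{Signed sums of products}\label{sec:products}

A $d$-polytope $P$ is a \emph{signed sum} of the polytopes $Q_i$ if $[P]=\sum_i\pm[Q_i]$ in $\cP(\RR^d)$. No translations are allowed here. A dissection is a signed sum with only positive signs.

A function $\theta\colon\RR^d\to\RR$ is \emph{additive} if $\theta(x+y)=\theta(x)+\theta(y)$. Such a function is $\QQ$-linear but need not be continuous. A finitely supported measure has \emph{additive order at least $k$} if it annihilates every product of fewer than $k$ additive functions, including the empty product $1$. This property is invariant under translation. Polynomials of this kind also occur in the description of polynomial valuations on polygons in \cite{KKT2}.

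\begin{theorem}\label{thm:products}
Let $1\le k\le d$. A $d$-polytope $P$ is a signed sum of $k$-fold products if and only if every flag measure $\mu_U(P)$ has additive order at least $k$.
\end{theorem}

We postpone the proof to Section~\ref{sec:proof} and first deduce the result on the drop.

\begin{theorem}\label{thm:rational}
Let $P\subset\RR^d$ be a $d$-polytope and $0\le s\le d-1$. If $P$ is a signed sum of $(s+1)$-fold products, then $\drop(P)\ge s$. The converse holds if $P$ has rational vertices, and it holds for all $P$ if $s\in\{0,1,d-1\}$.
\end{theorem}

\begin{proof}
Linear functions are additive, so the first claim follows from Theorems~\ref{thm:products} and~\ref{thm:main}. Conversely, let $\drop(P)\ge s$. An additive function $\theta$ agrees on $\QQ^d$ with the linear function $x\mapsto\sum_i\theta(e_i)x_i$. So if $P$ is rational, Theorem~\ref{thm:main} shows that all $\mu_U(P)$ have additive order at least $s+1$.

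The case $s=0$ is trivial. For $s=1$ note that $\ip{\mu_U(P)}\theta=\theta\big(\sum_\eps\sgn(\eps)P^{\eps U}\big)$, and that the argument of $\theta$ vanishes by Theorem~\ref{thm:main}. For $s=d-1$ the polytope is a zonotope, and can be dissected into parallelepipeds \cite{She}.
\end{proof}

\subsection{Controlling translations}

The \emph{excess} of a product $A_1+\dots+A_k$ is $\sum_i(\dim A_i-1)$. A point counts as a product of excess $0$. For an affine subspace $A$, let $\cC_c(A)\subseteq\cP(A)$ be generated by the products of excess at most $c$. Thus $\cC_0$ is generated by parallelepipeds, $\cC_{d-k}(\RR^d)$ is generated by the $k$-fold products, and $\cC_c(A)=\cP(A)$ if $\dim A\le c+1$. Faces of a product are products whose excess is no larger. So faces of elements of $\cC_c$ lie in $\cC_c$.

Fix $c\ge1$. For a linear subspace $W$ define
\begin{align*}
\cN(W)&:=\cC_c(W)/\cC_{c-1}(W),\\
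\bN(W)&:=\cN(W)\text{ modulo all differences of an element and its translates},\\
\cK(W)&:=\{\xi\in\cN(W)\mid\text{all facets of $\xi$ vanish in }\cN\}.
\end{align*}
All three groups are zero if $\dim W\le c$.

\begin{lemma}\label{lem:groups}
Let $\dim W=w>c$.
\begin{enumerate}
\item Translations in $W$ fix every element of $\cK(W)$.
\item Dilation by an integer $n\ge1$ acts on $\bN(W)$ as multiplication by $n^{w-c}$.
\item $\bN(W)$ is a $\QQ$-vector space, and the image of $\cK(W)$ is a subspace.
\end{enumerate}
\end{lemma}

\begin{proof}
For a full-dimensional polytope $Q\subset W$ with facets $F$ and outer normals $u_F$, and for $a\in W$, we have
\[
[Q+a]-[Q]=\sum_F\sgn\ip{u_F}a\cdot\big[F+[0,a]\big],
\]
as one checks on each line parallel to $a$. By linearity, a translate of any $f\in\cP(W)$ differs from $f$ by a signed sum of prisms over the facets of $f$. Forming a prism does not change the excess. This proves \itm{i}.

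The group $\cN(W)$ is generated by products of exactly $w-c$ simplices. For a simplex $\Delta=\conv\{v_0,\dots,v_r\}$ and $a,b>0$, Hadwiger's canonical dissection \cite{Had} cuts $(a+b)\Delta$ into the pieces
\[
a\conv\{v_0,\dots,v_j\}+b\conv\{v_j,\dots,v_r\},\qquad j=0,\dots,r.
\]
By induction, $n\Delta$ consists of $n$ translates of $\Delta$ and of $2$-fold products. Applying this to each factor gives \itm{ii}. Dilation by $1/n$ is inverse to dilation by $n$, and it preserves $\cK(W)$. This gives \itm{iii}.
\end{proof}

A product with a segment factor generally changes its class in $\cN$ when it is moved along that segment. The next statement is the key step of the proof. It says that for elements of $\cK$ nothing is lost by forgetting positions.

\begin{proposition}\label{prop:key}
The natural map $\cK(W)\to\bN(W)$ is injective for every $W$.
\end{proposition}

\begin{proof}
By induction on the dimension it suffices to treat $V=\RR^d$ with $d>c$, assuming the claim for all proper subspaces. Below, $W$ runs over the subspaces with $c<\dim W<d$. By the induction hypothesis and Lemma~\ref{lem:groups}~\itm{iii}, $\cK(W)$ is a $\QQ$-vector space and a direct summand of $\bN(W)$. So there is a translation-invariant homomorphism
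\[
r_W\colon\cN(W)\to\cK(W)\qquad\text{that is the identity on }\cK(W).
\]
Multiplying a function on $W$ with a function on $W^\perp$ defines a homomorphism
\[
\iota_W\colon\cK(W)\otimes\cC_0(W^\perp)\to\cN(V).
\]
Let $\cM$ be the sum of the images of all $\iota_W$. It is invariant under translations. We will show that $\cN(V)=\cK(V)\oplus\cM$. By Lemma~\ref{lem:groups}~\itm{i}, every difference of an element and its translate then lies in $\cM$, and the proposition follows.

\smallskip
\emph{Step 1: the faces of $\iota_W(g\otimes\Pi)$.} In direction $W$ we have
\begin{equation}\label{eq:iota}
\partial_{U,y}\,\iota_W(g\otimes\Pi)=\mu_U(\Pi)(\{y\})\cdot g.
\end{equation}
All faces in directions $W'\not\supseteq W$ vanish in $\cN$. To see this, let $\Pi$ be a parallelepiped. A non-zero facet of a product of two functions is, up to sign, a facet of one factor times the other factor. Hence a non-zero face is, up to sign, a face of $g$ times a face of $\Pi$. If its direction does not contain $W$, then this face of $g$ is proper and lies in $\cC_{c-1}$. The same then holds for its product with a parallelepiped.

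\smallskip
\emph{Step 2: $\cN(V)=\cK(V)+\cM$.} Let $c<w<d$, and suppose that all faces of $\xi\in\cN(V)$ of dimension less than $w$ vanish in $\cN$. For $w=c+1$ this is automatic. Write $\xi=\sum_jm_j[Q_j]$ with products $Q_j$ of excess $c$, and fix $W$ of dimension $w$.

A face of $Q_j$ has excess less than $c$ unless it contains all factors of dimension at least two in full. So $Q_j$ can contribute to the faces of $\xi$ in direction $W$ only if $Q_j=B_j+\Pi_j$, where $B_j\subset W$ is a $w$-dimensional product of excess $c$ and $\Pi_j$ is a parallelepiped of dimension $d-w$. Let $J$ be the set of these indices, and let $\pi$ be the orthogonal projection onto $W^\perp$. It is injective on $\Pi_j$. By \eqref{eq:faces}, for $j\in J$ the face $\partial_{U,y}[Q_j]$ is $\mu_U(\pi\Pi_j)(\{y\})$ times a translate of $[B_j]$.

By our assumption on $\xi$, the face $\partial_{U,y}\xi$ lies in $\cK(W)$. Therefore
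\[
\partial_{U,y}\xi=r_W(\partial_{U,y}\xi)=\sum_{j\in J}m_j\,\mu_U(\pi\Pi_j)(\{y\})\cdot r_W[B_j].
\]
By \eqref{eq:iota} this equals $\partial_{U,y}\iota_W(\eta_W)$, where $\eta_W:=\sum_{j\in J}m_j\,r_W[B_j]\otimes[\pi\Pi_j]$ does not depend on $U$ or $y$. Only finitely many $\eta_W$ are non-zero. By Step~1, all faces of
\[
\xi-\sum_{\dim W=w}\iota_W(\eta_W)
\]
of dimension at most $w$ vanish. After doing this for $w=c+1,\dots,d-1$ we are left with an element of $\cK(V)$.

\smallskip
\emph{Step 3: $\cK(V)\cap\cM=0$.} Suppose that $\xi=\sum_W\iota_W(\eta_W)\in\cK(V)$ and that some $\eta_W$ is non-zero. Choose such a $W$ of least dimension. By Step~1, only $\iota_W(\eta_W)$ contributes to the faces of $\xi$ in direction $W$, so these faces of $\iota_W(\eta_W)$ vanish. Some $\QQ$-linear functional on $\cK(W)$ contracts $\eta_W$ to a non-zero element of $\cC_0(W^\perp)\otimes\QQ$. By \eqref{eq:iota} all flag measures of this element vanish, which contradicts Lemma~\ref{lem:flag}~\itm{ii}.
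\end{proof}

\subsection{Proof of Theorem~\ref{thm:products}}\label{sec:proof}

Let $Q=A_1+\dots+A_k$ be a $k$-fold product. A product of fewer than $k$ additive functions, evaluated at $Q^{\eps U}=\sum_iA_i^{\eps U}$, expands into terms each of which misses some $A_i$. By Lemma~\ref{lem:flag}~\itm{iv}, $\mu_U(Q)$ has additive order at least $k$. This property passes to signed sums, so the condition is necessary.

For sufficiency we use induction on $d$, and for fixed $d$ on the number of factors. The case of one factor is trivial. Let $1\le k\le d-1$, and assume that all $\mu_U(P)$ have additive order at least $k+1$. Put $c:=d-k$. By induction $[P]\in\cC_c(\RR^d)$, and we must show that $[P]$ vanishes in $\cN(\RR^d)$.

Let $F=P^u$ be a facet with unit normal $u$, and let $U'$ be a frame of $u^\perp$. The affine function $\ell(x):=\ip ux+h_P(-u)$ vanishes on $P^{-u}$ and has a constant value $b>0$ on $F$. For a product $q$ of fewer than $k$ additive functions we get
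\[
0=\ip{\mu_{(u,U')}(P)}{\ell q}=b\,\ip{\mu_{U'}(F)}q.
\]
By induction on $d$, the facet $F$ is a signed sum of $k$-fold products. These have excess $c-1$. Hence $[P]\in\cK(\RR^d)$, and by Proposition~\ref{prop:key} it remains to show that $[P]$ vanishes in $\bN(\RR^d)$.

Let $\Lambda\cong\ZZ^r$ be the group generated by the vertices of $P$. The finitely supported integer measures on $\Lambda$ form a ring $R$ under convolution. It is a Laurent polynomial ring, hence Noetherian, and it acts on $\cP(\RR^d)$ by translations. Let $I\subset R$ be the ideal of measures of total mass zero. Then $I^j$ consists of the Laurent polynomials that vanish to order $j$ at $(1,\dots,1)$. These are the measures that annihilate all polynomials of degree less than $j$ in the $r$ coordinates of $\Lambda$. The coordinates extend to additive functions on $\RR^d$, so $\mu_U(P)\in I^{k+1}$ for all $U$.

Let $E\subseteq\cC_c(\RR^d)$ be the $R$-module generated by the dilates $[2^jP]$, $j\ge0$. By Lemma~\ref{lem:flag}, the finitely many frames with $\mu_U(P)\ne0$ define an injective $R$-linear map $\mu\colon E\to R^p$. The Artin--Rees lemma \cite[Corollary 10.10]{AM} yields an $n>k+1$ with
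\[
\mu(E)\cap I^nR^p\subseteq I\mu(E).
\]

Let $D$ denote dilation by $2$. It commutes with $\mu$, and it multiplies moments of degree $j$ by $2^j$. So $(D-2^j)I^j\subseteq I^{j+1}$, and
\[
f:=\prod_{j=k+1}^{n-1}(D-2^j)\,[P]\in E
\]
satisfies $\mu(f)\in I^nR^p$. Hence $f\in IE$, and $f$ vanishes in $\bN(\RR^d)$. On the other hand, by Lemma~\ref{lem:groups}~\itm{ii} the class of $f$ in $\bN(\RR^d)$ is $\prod_{j=k+1}^{n-1}(2^k-2^j)$ times the class of $P$. This factor is non-zero, and $\bN(\RR^d)$ is a $\QQ$-vector space. So the class of $P$ is zero.\qed

\section{Irrational polytopes}\label{sec:irrational}

We now show that the hypotheses of Theorem~\ref{thm:rational} cannot be dropped.

\begin{theorem}\label{thm:counter}
Whenever $2\le s\le d-2$, there is a $d$-polytope of drop at least $s$ that is not a signed sum of $(s+1)$-fold products. In particular, it cannot be dissected into such products.
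\end{theorem}

\begin{proof}
First let $s=2$ and $d=m+3$ with $m\ge1$. Denote the standard basis by $e_1,e_2,a_1,\dots,a_m,b$, and the coordinates of $u$ by $\xi_1,\xi_2,\alpha_1,\dots,\alpha_m,\beta$. Put $\varphi(z):=\max\{z,\alpha_1,\dots,\alpha_m\}$, $\psi(z):=\max\{z,\beta\}$, $\sigma_i:=\sgn\xi_i$, and
\begin{align*}
\Phi&:=\varphi(0)-\varphi(\xi_1)-\varphi(\xi_2)+\varphi(\xi_1+\xi_2),\\
\Psi&:=\psi(0)-\psi(\xi_1)-\psi(\xi_2)+\psi(\xi_1+\xi_2).
\end{align*}
These are signed sums of support functions of $m$-simplices and of segments, respectively. By distinguishing the signs of $\xi_1$ one verifies
\begin{equation}\label{eq:sigma}
\begin{aligned}
\sigma_1\Phi={}&\varphi(0)+\varphi(\xi_1)-2\max\{\varphi(0),\varphi(\xi_1)\}\\
&-\varphi(\xi_2)-\varphi(\xi_1+\xi_2)+2\max\{\varphi(\xi_2),\varphi(\xi_1+\xi_2)\}.
\end{aligned}
\end{equation}
There are analogous identities for $\sigma_2\Phi$, $\sigma_1\Psi$ and $\sigma_2\Psi$. For $\lambda\in\RR$ define
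\[
X:=(\sigma_1+\lambda\sigma_2)\Phi,\qquad Y:=(\sigma_1-\lambda\sigma_2)\Psi.
\]
By \eqref{eq:sigma}, $X$ is a linear combination of support functions of simplices of dimension at most $m+1$ in $b^\perp$. Likewise, $Y$ is a linear combination of support functions of segments and triangles in $\lin\{e_1,e_2,b\}$.

Choose a finite set of integer vectors $w$, including the basis vectors, such that $X$ and $Y$ are linear on the chambers of the arrangement of all $w^\perp$. Let $Z:=M\sum_w|\ip wu|$. For a large integer $M$, the function $Z+X+Y$ is convex across each wall and positive away from the origin. So it is the support function of a $d$-polytope $P_\lambda$.

Fix a frame $U$ and an additive function $\theta$. In what follows, all gradients and signs $\sigma_i$ are evaluated at the point in \eqref{eq:gradient}. Then
\[
\theta(P_\lambda^{\eps U})=\theta(\nabla Z)+\theta(\nabla X)+\theta(\nabla Y).
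\]
The right side is a sum of terms each of which depends on the vertex $Q^{\eps U}$ of a single segment or simplex $Q$. By Lemma~\ref{lem:flag}~\itm{iv}, $\mu_U(P_\lambda)$ annihilates $1$ and $\theta$. The same lemma disposes of most terms in $\theta^2$. Indeed, two polytopes coming from the pairs $(Z,Z)$, $(Z,X)$, $(Z,Y)$, $(X,X)$, $(Y,Y)$ have a sum of dimension at most $2$, $m+2$, $3$, $m+2$, $3$, respectively, and all these numbers are less than $d$.

Only $2\theta(\nabla X)\theta(\nabla Y)$ remains. With $p:=\nabla\Phi$ and $q:=\nabla\Psi$,
\[
\theta(\nabla X)\theta(\nabla Y)=\theta(p)\theta(q)-\theta(\lambda p)\theta(\lambda q)+\sigma_1\sigma_2\big(\theta(\lambda p)\theta(q)-\theta(p)\theta(\lambda q)\big).
\]
The first two products expand into terms that involve one $m$-simplex and one segment, so they do not contribute either. We obtain
\begin{equation}\label{eq:second}
\ip{\mu_U(P_\lambda)}{\theta^2}=2\sum_\eps\sgn(\eps)\,\sigma_1\sigma_2\big(\theta(\lambda p)\theta(q)-\theta(p)\theta(\lambda q)\big).
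\end{equation}
For linear $\theta$ each summand is zero. Squares of linear functions span the quadratic forms, so $\drop(P_\lambda)\ge2$ for every $\lambda$ by Theorem~\ref{thm:main}.

Now let $\lambda$ be irrational. Then $\QQ^d\cap\lambda\QQ^d=0$, so there is an additive $\theta$ with $\theta(x)=\ip bx$ and $\theta(\lambda x)=\ip{a_1}x$ for all $x\in\QQ^d$. For this $\theta$ and a suitable frame $U$, the value of \eqref{eq:second} is $\pm8$ (Appendix~\ref{app:sum}). By Theorem~\ref{thm:products}, $P_\lambda$ is not a signed sum of $3$-fold products.

For general $s$, take $m=d-s-1$ and $P:=P_\lambda\times[0,1]^{s-2}$. Then $\drop(P)\ge s$ by Theorem~\ref{thm:known}~\itm{iii}. Extend $U$ by the new basis vectors, and let $y_1,\dots,y_{s-2}$ be the new coordinates. The resulting flag measure is the product of $\mu_U(P_\lambda)$ and a flag measure of the cube. It takes the value $\pm8$ on $\theta^2y_1\cdots y_{s-2}$, which is a product of $s$ additive functions. Apply Theorem~\ref{thm:products} once more.
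\end{proof}

\begin{remark}\label{rem:span}
For $d=4$ and $\lambda=1$ we get a lattice polytope that refutes the converse of Corollary~\ref{cor:span}. The eight triangles in $X+Y$ have pairwise distinct directions, among them $\lin\{e_1,a_1\}$ and $\lin\{e_2,b\}$. Let $u$ be a generic vector orthogonal to one of these two planes. Then the face $P_1^u$ is a signed Minkowski sum of segments and of exactly one triangle, with non-zero coefficient. So it is a polygon without central symmetry, and it is essential by Theorem~\ref{thm:known}~\itm{v}. Thus two essential faces span $\RR^4$, although $\drop(P_1)\ge2$.
\end{remark}

Theorem~\ref{thm:rational} produces signed sums, whereas a zonotope has an actual dissection into parallelepipeds. For $s=1$, Corollary~\ref{cor:positive} removes the signs at the price of adding a zonotope. We have not been able to decide the following for $1\le s\le d-2$.

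\begin{question}\label{q:signs}
Can every rational $d$-polytope of drop at least $s$ be dissected into $(s+1)$-fold products?
\end{question}

\appendix

\section{Degrees of residues}\label{app:residue}

The following estimate was used in the proof of Theorem~\ref{thm:main}. We set $\deg0:=-\infty$.

\begin{lemma}\label{lem:residue}
Let $g(x_1,\dots,x_n)$ be a rational function whose denominator is a product of real affine functions. Then $\rho(g):=-\sum_{c\in\RR}\Res_{x_1=c}g$ is a function of the same kind in $x'=(x_2,\dots,x_n)$, and $\deg\rho(g)\le\deg g+1$.
\end{lemma}

\begin{proof}
Each residue is, up to a constant factor, an $x_1$-derivative of some $(x_1-c)^jg$, evaluated at $x_1=c$. This gives the first claim.

Fix a generic $x'$. Choose $\delta>0$ so small that, for each factor of the denominator that involves $x'$, the linear part of this factor has no zero on $\{(z,x')\mid z\in\mathbb C,\ |z|\le\delta\}$. For large $\lambda$, the poles of $z\mapsto g(z,\lambda x')$ in the disc $|z|\le\delta\lambda$ then come exactly from the factors of the form $x_1-c$. On the boundary circle every factor has absolute value at least a positive constant times $\lambda$, so $|g|=O(\lambda^{\deg g})$ there. Integration over the circle yields $\rho(g)(\lambda x')=O(\lambda^{\deg g+1})$. For $n=1$ the same argument applies with $x'$ absent.
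\end{proof}

\section{Computing the second moment of $P_\lambda$}\label{app:sum}

We evaluate \eqref{eq:second} for the additive function $\theta$ chosen in Section~\ref{sec:irrational}. The vectors $p$ and $q$ are integral, and $p\perp b$. So $\theta(p)=0$, and
\[
\ip{\mu_U(P_\lambda)}{\theta^2}=2\sum_\eps\sgn(\eps)\,\sigma_1\sigma_2\,\frac{\partial\Phi}{\partial\alpha_1}\,\frac{\partial\Psi}{\partial\beta}.
\]
Take $U=(e_1,e_2,a_m,\dots,a_1,b)$. The sum then runs over all sign patterns of a point with
\[
|\xi_1|\gg|\xi_2|\gg|\alpha_m|\gg\dots\gg|\alpha_1|\gg|\beta|>0.
\]
In both derivatives, the terms with arguments $\xi_1$ and $\xi_1+\xi_2$ cancel. Writing $\mathbf 1(\cdot)$ for the indicator of a condition, we are left with
\begin{align*}
\frac{\partial\Phi}{\partial\alpha_1}&=\big(\mathbf 1(\alpha_1>0)-\mathbf 1(\xi_2<0)\big)\prod_{i=2}^m\mathbf 1(\alpha_i<0),\\
\frac{\partial\Psi}{\partial\beta}&=\mathbf 1(\beta>0)-\mathbf 1(\xi_2<0).
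\end{align*}
The alternating sum of their product over the signs of $\beta,\alpha_1,\dots,\alpha_m$ is $(-1)^{m-1}$, whatever the signs of $\xi_1$ and $\xi_2$ are. Since $\eps_1\eps_2\sigma_1\sigma_2=1$, these two signs contribute a factor $4$. Hence
\[
\ip{\mu_U(P_\lambda)}{\theta^2}=8\,(-1)^{m-1}.
\]

\end{document}
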